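# The exact rank in a Kummer family of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract –** Griffon showed that the elliptic curves $E_d: y^2=x(x^2+t^{2d}x-4t^{2d})$ over $\mathbb F_q(t)$ have unbounded rank, by computing the rank when $2d$ divides some $q^n+1$. We determine the rank for every $d$ and every odd $q$. It is always odd and, if $q$ is not a square, it takes every large odd value. Over $\overline{\mathbb F}_q(t)$, its average for $d\le x$ has exact order $x/\log\log x$. These curves are the case $b=0$ of a one-parameter family of Berger. For every other value of the parameter, we show that the rank is $O(d^{1-\delta})$ for some $\delta>0$.

## Introduction

Fix a finite field $\mathbb F_q$ of characteristic $p\ge3$ and put $K=\mathbb F_q(t)$. Ranks of elliptic curves over $K$ are unbounded, by Shafarevich and Tate [ST] for isotrivial curves and by Ulmer [U1] for nonisotrivial ones. Many examples lie in *Kummer families*, obtained from one curve by substituting $t^d$ for $t$. Ulmer [U2] found a parity condition on the conductor which forces unbounded analytic rank in such a family. Berger [Ber] constructed families which satisfy the BSD conjecture.

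One of Berger's families does not meet the parity condition. It depends on a parameter $b\in\mathbb F_q\smallsetminus\{\pm1\}$:
$$E_{b,d}:\qquad y^2=x\big(x^2+(t^{2d}-4bt^d)\,x-4(1-b^2)\,t^{2d}\big).$$
This is a Weierstrass model of $u-a=t^du(u-1)v(v-1)$, with $b=1-2a$. We write
$$E_d=E_{0,d},\qquad \varrho(d)=\operatorname{rank}E_d(K),\qquad \bar\varrho(d)=\operatorname{rank}E_d(\overline{\mathbb F}_p(t)).$$
The main theorem of Griffon [Gri] says that $\varrho(d)$ and its average are unbounded. Both proofs rest on the value of $\varrho(d)$ when $2d$ is *supersingular*, that is, divides some $q^n+1$. Such $d$ have density zero. Our first goal is to compute $\varrho(d)$ for all $d$.

For $e$ coprime to $p$, let $G_e=(\mathbb Z/e\mathbb Z)^\times$, let $\langle p\rangle_e$ be the subgroup generated by $p$, and let $o_q(e)$ be the order of $q$ in $G_e$. Call $e$ *quarter-balanced* if $e\nmid4$ and every coset of $\langle p\rangle_e$ has as many representatives in $(e/4,e/2)$ as in $(e/2,3e/4)$. Let $\mathcal B_p$ be the set of such $e$.

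For $e\in\mathcal B_p$, put $Q=q^{o_q(e)}$. Choose $\zeta_\ell\in\mathbb F_Q^\times$ of order $\ell$ for each odd prime $\ell\mid e$, and set $\zeta_m=\prod_{\ell\mid m}\zeta_\ell$ for each odd squarefree $m\mid e$. With $m$ running over these divisors, define
$$\kappa_e=\begin{cases}2&\text{if }4\mid e,\\ \prod_{m>1}(1+\zeta_m)&\text{otherwise,}\end{cases}\qquad\quad \theta_q(e)=(-16)^{(Q-1)/e}\,\kappa_e^{(Q-1)/2}\in\mathbb F_p^\times .$$
We shall see that $\theta_q(e)$ does not depend on the choices.

**Theorem A –** *For every $d\ge1$,*
$$\varrho(d)=1+\sum_{\substack{e\mid 2d,\ e\in\mathcal B_p\\ \theta_q(e)=1}}\frac{\phi(e)}{o_q(e)},\qquad\qquad \bar\varrho(d)=1+\sum_{e\mid 2d,\ e\in\mathcal B_p}\phi(e).$$

This contains the supersingular case, and with it the input to both of Griffon's proofs. The set $\mathcal B_p$ also contains three further infinite families (Corollary 3.2).

The closest earlier result is the rank formula of Conceição, Hall and Ulmer [CHU] for the Legendre curve, where the two halves of $(0,e)$ play the role of our two quarters. For that curve every balanced divisor contributes. Here a root of unity remains to be computed, and it is not determined by $p$ modulo $e$ (Example 2.3).

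Theorem A makes the unboundedness of the rank precise in three ways.

**Theorem B –**

1. *The rank $\varrho(d)$ is always odd. If $q$ is not a square, every sufficiently large odd integer equals $\varrho(d)$ for infinitely many $d$.*
2. *Let $\ell\ge5$ be a prime other than $p$. The sequence $\varrho(\ell^n)$ is unbounded if and only if the closed subgroup of $\mathbb Z_\ell^\times$ generated by $p$ contains $-1$, $2$ or $-2$.*
3. *As $x\to\infty$,* $\ \displaystyle\frac1x\sum_{d\le x}\bar\varrho(d)\asymp_p\frac{x}{\log\log x}$.

In [Gri, §6.3], all odd ranks are obtained for $q=p$ under the hypothesis that $p$ is a primitive root modulo the square of some odd prime. Part 1 removes that hypothesis, at the cost of finitely many values. Part 3 builds on the study of balanced subgroups by Pomerance and Ulmer [PU].

We then turn to the rest of Berger's family. One has $\varrho(d)\gg d/\log d$ for $d=q^n+1$. No other value of $b$ gives ranks of this size.

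**Theorem C –** *There is an absolute constant $c>0$ with the following property. Put $\delta=c/\log p$. For all $b\in\mathbb F_q\smallsetminus\{0,\pm1\}$ and all $d$ coprime to $p$,*
$$\operatorname{rank}E_{b,d}(K)\ll_q d^{1-\delta},\qquad\qquad \operatorname{rank}E_{b,d}(\overline{\mathbb F}_p(t))\ll_p o_p(d)^{2/\delta}.$$

Thus, along $d=q^n+1$, the rank grows exponentially in $n$ if $b=0$, and at most polynomially otherwise. We expect it to be bounded for every $b\neq0$, but can prove this only outside a finite set of $b\in\overline{\mathbb F}_p$ (Proposition 5.2). We do not improve the exponent which [Gri] obtains from [PS] for the average rank over $K$.

The $L$-functions are computed in section 1. For $b=0$, their factors are governed by a quotient of two Jacobi sums. In section 2 we evaluate this quotient through a congruence modulo $4$ and deduce Theorem A. Section 3 describes $\mathcal B_p$, and section 4 proves Theorem B. Theorem C is proved in section 5, by viewing Frobenius as a product of $p$-adic $2\times2$ matrices indexed by the base-$p$ digits of a fraction.

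## 1. The curves and their $L$-functions

### 1.1. Character sums

Fix a prime $\mathfrak P$ of $\overline{\mathbb Z}$ above $p$, with valuation $\operatorname{ord}$. Identify $\overline{\mathbb Z}/\mathfrak P$ with $\overline{\mathbb F}_p$, and let $\mathbf t$ be the Teichmüller character. We write $\lambda$ for the quadratic character of any finite field, and put $h(x)=x^2-2bx+1$.

For a nontrivial multiplicative character $\chi$ of a finite extension $\mathbb F$ of $\mathbb F_q$, set
$$\mathbf j(\chi)=-\sum_{w\in\mathbb F^\times}\chi(w)\lambda(1-w),\qquad S(\chi)=-\sum_{x\in\mathbb F^\times}\chi(x)\lambda(h(x)).$$
We have $\mathbf j(\lambda)=\lambda(-1)$, and $\mathbf j(\chi)\mathbf j(\bar\chi)=|\mathbb F|$ if $\chi^2\ne1$.

Let $\mathrm N$ be the norm from the extension of $\mathbb F$ of degree $r$. By the theorems of Hasse–Davenport and Weil,
$$\mathbf j(\chi\circ \mathrm N)=\mathbf j(\chi)^r,\qquad S(\chi\circ \mathrm N)=\gamma_1(\chi)^r+\gamma_2(\chi)^r,\tag{1.1}$$
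where the $\gamma_i(\chi)$ are algebraic integers of absolute value $|\mathbb F|^{1/2}$. If $\chi$ has order $e$, they are the Frobenius eigenvalues on the corresponding $\mu_e$-eigenspace of $H^1(C_e)$, where
$$C_e:\ y^2=h(z^e).$$

For $e>2$ coprime to $p$ and $a\in G_e$, we let $\chi_a=\mathbf t^{-a(Q-1)/e}$ on $\mathbb F_Q^\times$, where $Q=q^{o_q(e)}$.

### 1.2. The $L$-function

**Proposition 1.1 –** *For $d$ coprime to $p$,*
$$L(E_{b,d}/K,T)=(1-qT)\prod_{\substack{e\mid d\\ e>2}}\ \prod_{a\in G_e/\langle q\rangle}\ \prod_{i=1}^2\Big(1-\chi_a(4)\frac{\gamma_i(\chi_a)}{\mathbf j(\chi_a)}(qT)^{o_q(e)}\Big).\tag{1.2}$$
*For $b=0$, one also has*
$$L(E_d/K,T)=(1-qT)\prod_{\substack{e\mid 2d\\ e\nmid4}}\ \prod_{a\in G_e/\langle q\rangle}\Big(1-\chi_a(-16)\frac{\mathbf j(\chi_a)}{\mathbf j(\chi_a^2)}(qT)^{o_q(e)}\Big).\tag{1.3}$$

Formula (1.3) is another form of [Gri, Theorem 3.1], and we use the same point-counting method.

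*Proof:* Put $s=t^d$ and write the curve as $y^2=x(x^2+Ax+B)$. It is $2$-isogenous to $Y^2=X((X-A)^2-4B)$. The substitution $X=s(s-4x)$, $Y=4s^2y$ turns the latter into
$$y^2=(1-4x/s)\,h(x).$$
Let $\mathbb F=\mathbb F_{q^m}$, and let $a(\tau)$ be the trace of Frobenius at $\tau\in\mathbb P^1(\mathbb F)$. Then $\log L=\sum_m\frac{T^m}{m}\sum_\tau a(\tau)$.

As $h$ is separable, the last model has good or nodal reduction at each $\tau\neq0,\infty$. Hence
$$-\sum_{\tau\in\mathbb F^\times}a(\tau)=\sum_{\chi^d=1}\ \sum_{s\in\mathbb F^\times}\sum_{x\in\mathbb F}\chi(s)\lambda(1-4x/s)\lambda(h(x)).$$
For $x\ne0$, substitute $w=4x/s$. The trivial character contributes $|\mathbb F|+1$, and each other $\chi$ contributes $\chi(4)\mathbf j(\bar\chi)S(\chi)$.

At $\infty$ the original curve, after scaling, reduces to $y^2=x^3+x^2$. So $a(\infty)=1$. At $0$ our model is the twist by $s$ of $y^2=(s-4x)h(x)$, which has good reduction. So $a(0)=0$ for odd $d$. For even $d$ we get $a(0)=\lambda(-1)S(\lambda)$, which cancels the term $\chi=\lambda$. Altogether,
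$$-\sum_{\tau\in\mathbb P^1(\mathbb F)}a(\tau)=|\mathbb F|+\sum_{\chi^d=1,\ \chi^2\ne1}\chi(4)\,\mathbf j(\bar\chi)\,S(\chi).$$
Characters of $\mathbb F^\times$ of order $e$ exist exactly when $o_q(e)\mid m$, and they are then the $\chi_a\circ \mathrm N$. Applying (1.1) and summing over $m$ gives (1.2).

If $b=0$, the substitution $w=-x^2$ gives $S(\chi)=\sum_{\psi^2=\chi}\psi(-1)\mathbf j(\psi)$. The last sum over $\chi$ becomes the sum of $\psi(-16)\mathbf j(\psi)\mathbf j(\bar\psi^2)$ over the $\psi$ with $\psi^{2d}=1$ and $\psi^4\ne1$. This gives (1.3). $\square$

### 1.3. From $L$-functions to ranks

By Tate [Ta], the rank over $K$ is at most the order of vanishing of the $L$-function at $T=q^{-1}$. For $E_d$, equality holds for every $q$, by Berger [Ber] (see [Gri, Theorem 4.1]).

Now enlarge $\mathbb F_q$. It follows that the rank over $\overline{\mathbb F}_p(t)$ is at most the number of inverse roots of $L$ which equal $q$ times a root of unity. Again equality holds for $E_d$.

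Finally, $E_{pd}$ is isogenous to $E_d$ by Frobenius. It therefore suffices to prove Theorem A for $p\nmid d$.

## 2. A quotient of Jacobi sums

In this section $e\nmid4$ is coprime to $p$, and $u_a=\mathbf j(\chi_a)/\mathbf j(\chi_a^2)$. The $u_a$, for $a\in G_e$, are the Galois conjugates of one element of the $e$th cyclotomic field.

### 2.1. Valuations

Write $\{x\}$ for the fractional part. By Stickelberger's theorem (compare [CHU, §4]),
$$\frac{\operatorname{ord}\mathbf j(\chi_a)}{\operatorname{ord}Q}=\pi_e(a):=\frac{\#\{c\in a\langle p\rangle_e:\ \{c/e\}>1/2\}}{o_p(e)}.\tag{2.1}$$
The same holds for $\chi_a^2$, with $\{2c/e\}$ in place of $\{c/e\}$. Let $f$ be the $1$-periodic function
$$f(x)=\mathbf 1_{\{2x\}>1/2}-\mathbf 1_{\{x\}>1/2}.$$
Away from $\frac14\mathbb Z$, it equals $1$ on $(\frac14,\frac12)$, $-1$ on $(\frac12,\frac34)$, and $0$ on the rest of $(0,1)$.

**Lemma 2.1 –** *The $u_a$ are roots of unity if and only if $e\in\mathcal B_p$.*

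*Proof:* They have complex absolute value $1$ and are units away from $p$. By Kronecker's theorem, they are roots of unity if and only if $\operatorname{ord}u_a=0$ for all $a$. By (2.1), this says that $f(c/e)$ sums to zero over each coset of $\langle p\rangle_e$. $\square$

### 2.2. The sign

**Proposition 2.2 –** *If $e\in\mathcal B_p$, then $u_a=\lambda(\kappa_e)$ for every $a$ and every choice of the $\zeta_\ell$.*

*Proof:* Let $R$ be the ring of integers of the $e$th cyclotomic field. Write $\lambda=(-1)^{\operatorname{ind}}$, with $\operatorname{ind}:\mathbb F_Q^\times\to\mathbb Z/2\mathbb Z$. A nontrivial character $\psi$ with $\psi^e=1$ satisfies $\sum_{w\ne0,1}\psi(w)=-1$. Therefore
$$\mathbf j(\psi)\equiv1+2\Theta(\psi)\pmod{4R},\qquad\text{where}\quad\Theta(\psi)=\sum_{w\ne0,1}\operatorname{ind}(1-w)\,\psi(w)\in R/2R.$$
In particular $u_a\equiv1\pmod{2R}$. The only roots of unity with this property are $\pm1$. So $u_a=(-1)^\varepsilon$, with $\varepsilon$ independent of $a$.

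Put $N=(Q-1)/e$ and $\chi=\mathbf t^N$. The congruence modulo $4$ gives
$$\varepsilon=\Theta(\chi)+\Theta(\chi^2)\quad\text{in }R/2R.\tag{2.2}$$

We extract $\varepsilon$ with a linear form. Let $m$ run over the odd squarefree divisors of $e$, with $\zeta_1=1$. Define $\Sigma\subset\mu_e\subset\mathbb F_Q^\times$ by
$$\Sigma=\{\zeta_m^2\}\ \text{ if $e$ is odd},\qquad \Sigma=\{\pm\zeta_m^2\}\ \text{ if $e$ is even}.$$
As an abelian group, $R$ is generated by the $\mathbf t(\xi)$ for $\xi\in\mu_e$. The relations are generated by the sums over cosets of $\mu_\ell$, for primes $\ell\mid e$. Each such coset contains $0$ or $2$ elements of $\Sigma$. Hence there is an additive map $\Lambda:R\to\mathbb Z/2\mathbb Z$ such that $\Lambda(\mathbf t(\xi))=1$ exactly when $\xi\in\Sigma$. In particular $\Lambda(1)=1$.

For $\xi\in\mu_e$, the polynomial $X^N-\xi$ splits over $\mathbb F_Q$. Thus
$$\prod_{w^N=\xi}(1-w)=1-\xi\quad(\xi\ne1),\qquad\prod_{w^N=1,\ w\ne1}(1-w)=N.$$
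Put $\Pi(\Sigma)=\prod_{\xi\in\Sigma,\,\xi\ne1}(1-\xi)$ and $\Sigma'=\{\xi\in\mu_e:\xi^2\in\Sigma\}$. We obtain
$$\Lambda\Theta(\chi)=\operatorname{ind}(N\,\Pi(\Sigma)),\qquad\Lambda\Theta(\chi^2)=\operatorname{ind}(N\,\Pi(\Sigma')).$$
By (2.2), $u_a=\lambda\big(\Pi(\Sigma)/\Pi(\Sigma')\big)$. There are three cases, with all products taken over $m>1$.

| | $\Sigma'$ | $\Pi(\Sigma)$ | $\Pi(\Sigma')$ | quotient |
|---|---|---|---|---|
| $e$ odd | $\{\zeta_m\}$ | $\prod(1-\zeta_m^2)$ | $\prod(1-\zeta_m)$ | $\prod(1+\zeta_m)$ |
| $e\equiv2 \bmod 4$ | $\{\pm\zeta_m\}$ | $2\prod(1-\zeta_m^4)$ | $2\prod(1-\zeta_m^2)$ | $\prod(1+\zeta_m^2)$ |
| $e\equiv0 \bmod 4$ | $\mu_4\cdot\{\zeta_m\}$ | $2\prod(1-\zeta_m^4)$ | $4\prod(1-\zeta_m^4)$ | $1/2$ |

This proves the claim in the first and third cases. In the second, it proves the claim for the choice $(\zeta_\ell^2)_\ell$, and every choice has this form. $\square$

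### 2.3. Proof of Theorem A

Consider the coefficient $\chi_a(-16)u_a$ in (1.3). By Lemma 2.1, it is a root of unity exactly when $e\in\mathcal B_p$. In that case, Proposition 2.2 shows that it is a Galois conjugate of $\mathbf t(\theta_q(e))$. So it equals $1$ if and only if $\theta_q(e)=1$.

Each $e$ gives $\phi(e)/o_q(e)$ factors of degree $o_q(e)$, with simple roots. Both formulas now follow from §1.3. $\square$

**Example 2.3.** The primes $61$ and $139$ are both $\equiv22\pmod{39}$. They generate $\{1,16,22\}\subset G_{39}$, and inspection of the cosets shows that $39\in\mathcal B_p$. Take $q=p$, so that $Q=p^3$. In both cases $(-16)^{(Q-1)/39}=1$. The three factors of $\kappa_{39}$ have the following norms to $\mathbb F_p$.

| $p$ | $\zeta_3$ | minimal polynomial of $\zeta_{13}$ | norms | $\theta_p(39)$ |
|---|---|---|---|---|
| $61$ | $13$ | $X^3-27X^2+10X-1$ | $14^3,\ 39,\ 30$ | $-1$ |
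| $139$ | $42$ | $X^3-112X^2+47X-1$ | $43^3,\ 22,\ 44$ | $+1$ |

So the divisor $39$ contributes $8$ to the rank over $\mathbb F_{139}(t)$, and nothing over $\mathbb F_{61}(t)$. This is an instance of the classical sign ambiguities of Jacobi sums, for which see [MZ].

## 3. Quarter-balanced integers

The following criterion is the analogue of the one in [PU, §2].

**Proposition 3.1 –** *Let $e\nmid4$ be coprime to $p$. Then $e\in\mathcal B_p$ if and only if every odd primitive Dirichlet character $\omega$, of conductor $n\mid e$ and with $\omega(p)=1$, satisfies one of the following:*

- *(a) $\omega(\ell)=1$ for some odd prime $\ell\mid e$;*
- *(b) $e$ is odd and $\omega(2)=1$;*
- *(c) $e\equiv2\pmod4$ and $\omega(2)=-1$;*
- *(d) $8\mid e$ and $n\mid e/4$.*

*Proof:* By Fourier inversion, $e\in\mathcal B_p$ if and only if $\sum_{a\in G_e}\omega(a)f(a/e)=0$ whenever $\omega(p)=1$. This is automatic for even $\omega$, because $f$ is odd.

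Let $\omega$ be odd. Away from $\frac14\mathbb Z$ we have $-f(x)=\{4x\}-3\{2x\}+2\{x\}$. For $m\mid e$,
$$\sum_{a\in G_e}\omega(a)\Big\{\frac am\Big\}=\begin{cases}\dfrac{\phi(e)}{\phi(m)}\,B_{1,\omega}\displaystyle\prod_{\ell\mid m}(1-\omega(\ell))&\text{if }n\mid m,\\ 0&\text{otherwise,}\end{cases}$$
and the Bernoulli number $B_{1,\omega}$ is nonzero. Hence
$$-\sum_{a\in G_e}\omega(a)f(a/e)=\Gamma\cdot B_{1,\omega}\prod_{\ell\mid e,\ \ell\text{ odd}}(1-\omega(\ell)).$$
With $2^j\,\|\,e$, $2^i\,\|\,n$ and $c=\omega(2)$, the factor $\Gamma$ is
$$\Gamma=\begin{cases}(\bar c-1)(\bar c-2)&j=0,\\ \bar c\,(1+c)(1-2c)&j=1,\\ 4c-2&j=2,\ i=0,\\ 2&j\ge2,\ i=j,\\ -4&j\ge3,\ i=j-1,\\ 0&j\ge3,\ i\le j-2.\end{cases}$$
In the first three lines $|c|=1$. The criterion follows. $\square$

**Corollary 3.2 –** *An integer $e\nmid4$ coprime to $p$ lies in $\mathcal B_p$ in each of these cases:*

- *(I) $-1\in\langle p\rangle_e$;*
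- *(II) $e$ is odd and $2\in\langle p\rangle_e$;*
- *(III) $e=2e'$ with $e'$ odd, and $-2\in\langle p\rangle_{e'}$;*
- *(IV) $16\mid e$ and $1+e/4\in\langle p\rangle_e$.*

*Moreover $\theta_q(e)=1$ in cases (I) and (II), and in case (III) if $3\nmid e$.*

*Proof:* The first claim follows from Proposition 3.1. For (IV), note that $1+e/4$ generates the kernel of $G_e\to G_{e/4}$.

Since $\theta_q(e)$ is a power of $\theta_p(e)$, we may take $q=p$ for the second claim. Let $\zeta=\zeta_m$ with $m>1$.

In case (I), $Q=P^2$ with $e\mid P+1$. So $p-1$ divides $(Q-1)/e$, and $2$ is a square in $\mathbb F_Q$. Let $\xi$ be the square root of $\zeta$ of odd order. Then $1+\zeta=\xi(\xi+\xi^{-1})$ is a square, because $\xi+\xi^{-1}\in\mathbb F_P$.

In case (II), say $p^n\equiv2\pmod e$. Then $e$ is coprime to $p-1$, so again $p-1$ divides $(Q-1)/e$. Also $1+\zeta=(1-\zeta)^{p^n-1}$ is a square.

In case (III), say $p^n\equiv-2\pmod{e'}$. As $3\nmid e'$, the integer $e'$ is coprime to $p-1$. Hence $(-16)^{(Q-1)/e}=\lambda(-1)$. The element $\kappa_e$ is a product of an odd number of factors $1+\zeta=-\zeta^2(1-\zeta)^{p^n-1}$, so $\lambda(\kappa_e)=\lambda(-1)$ too. $\square$

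## 4. The sequence of ranks

This section proves Theorem B.

### 4.1. The values of the rank

Suppose that a term $\phi(e)/o_q(e)$ in Theorem A is odd. Then $\langle q\rangle$ contains the $2$-Sylow subgroup of $G_e$, which is therefore cyclic. So $e=\ell^j$ or $2\ell^j$ for an odd prime $\ell$, and both of these integers are of type (I). They occur together in the sum, with equal contributions. Hence $\varrho(d)$ is odd.

Now assume that $q$ is not a square. For an odd prime $\ell\neq p$, the index $\phi(\ell^j)/o_q(\ell^j)$ takes a constant value $I(\ell)$ for large $j$. If $p$ is a nonresidue modulo $\ell$, then $I(\ell)$ is odd, and all $\ell^j$ and $2\ell^j$ with $j\geq1$ are of type (I).

By Dirichlet's theorem, choose a prime $\ell_1\equiv5\pmod8$ which is a nonresidue modulo $p$. Then choose a prime $\ell_2>I(\ell_1)$ such that

- $\ell_2\equiv1\pmod8$ and $\ell_2$ is a nonresidue modulo $p$;
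- $\ell_2\equiv2$ modulo every prime factor of $I(\ell_1)$ other than $p$.

By quadratic reciprocity, $p$ is a nonresidue modulo $\ell_1$ and $\ell_2$. Moreover $I(\ell_1)$ is coprime to $\ell_2(\ell_2-1)$, and hence to $I(\ell_2)$.

Choose quartic characters $\omega_1,\omega_2$ modulo $\ell_1,\ell_2$ with $\omega_1(p)\omega_2(p)=1$. The congruences modulo $8$ show that $\omega=\omega_1\omega_2$ is odd and that $\omega(2)=\pm\sqrt{-1}$. By Proposition 3.1, no divisor of $2\ell_1^m\ell_2^n$ which is a multiple of $\ell_1\ell_2$ lies in $\mathcal B_p$. So, for all large $m$ and $n$,
$$\varrho(\ell_1^m\ell_2^n)=C+2mI(\ell_1)+2nI(\ell_2),$$
with $C$ an odd constant. These values include every large odd integer. Multiplying $d$ by a power of $p$ does not change the rank, and part 1 follows. $\square$

### 4.2. Powers of a prime

Let $e=\ell^j$ or $2\ell^j$. Condition (a) of Proposition 3.1 never holds. If $-1\notin\langle p\rangle_{\ell^j}$, the odd characters generate the dual of $G_{\ell^j}/\langle p\rangle$. They all equal $1$ at $2$ only if $2\in\langle p\rangle_{\ell^j}$, and they all equal $-1$ at $2$ only if $-2\in\langle p\rangle_{\ell^j}$.

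So $e\in\mathcal B_p$ exactly in cases (I)–(III). For $\ell\ge5$, Corollary 3.2 gives
$$\varrho(\ell^n)=1+\sum_{j=1}^nm_j\frac{\phi(\ell^j)}{o_q(\ell^j)}.$$
Here $m_j=2$ if $\langle p\rangle_{\ell^j}$ contains $-1$, $m_j=1$ if it contains $2$ or $-2$ but not $-1$, and $m_j=0$ otherwise. This proves part 2. $\square$

For instance, $11$ topologically generates the squares in $\mathbb Z_7^\times$. Hence $E_{7^n}$ has rank $2n+1$ over $\mathbb F_{11}(t)$, although no multiple of $7$ is supersingular.

### 4.3. The average geometric rank

*Lower bound.* Let $C$ be a large constant, and let $j$ be minimal with $2^j\ge C\log\log x$. Put $J=j+1+v_2(p^2-1)$ and $M=x/2^J$.

The sum of $\phi(m)$ over the $m\le M$ coprime to $2p$ is $\gg M^2$. By the Brun–Titchmarsh inequality, those $m$ with a prime factor $\equiv1\pmod{2^j}$ contribute $O(M^2/C)$. We discard them.

For each remaining $m$, the order $o_p(m)$ divides an odd multiple $n$ of $2^j$. Put $e=2^Jm$. Since $v_2(p^n-1)=J-2$, we have $p^n\equiv(1+e/4)^{\pm1}\pmod e$. So $e$ is of type (IV), and $\bar\varrho(e)\ge\phi(e)$. Therefore
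$$\sum_{d\le x}\bar\varrho(d)\gg2^JM^2\gg_p\frac{x^2}{\log\log x}.$$

*Upper bound.* By Theorem A, the average is at most $1+2\,\#(\mathcal B_p\cap[1,2x])$. By [PU, Theorem 4.1], the number of $e\le 2x$ with $4\mid e$ and $1+e/2\in\langle p\rangle_e$ is $O_p(x/\log\log x)$. This covers type (IV), since $(1+e/4)^2\equiv1+e/2$ there.

For the other $e$, fix an odd prime $k\ne p$. Consider the primes $r\equiv1\pmod k$ modulo which $p$ is a $k$th power and $2$ is not. Let $\mathcal R_1$ and $\mathcal R_2$ consist of those for which $\big((\frac{-1}r),(\frac pr)\big)$ equals $(1,-1)$ and $(-1,1)$ respectively. Both sets have positive density, by Chebotarev's theorem. By the sieve, for some $\epsilon>0$, all but $O(x/(\log x)^{\epsilon})$ integers $e\le2x$ have prime factors $r_1\in\mathcal R_1$ and $r_2\in\mathcal R_2$. It remains to show that such an $e$ is not in $\mathcal B_p$ unless it is of type (IV).

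Suppose that $e$ is not of type (IV). We start from a character modulo $e$ of $2$-power order:

- if $16\mid e$, one which is trivial at $p$ and nontrivial at $1+e/4$;
- if $8\,\|\,e$, one of conductor $8$;
- otherwise, the trivial character.

Multiply it by Legendre symbols so that every odd prime factor of $e$ divides its conductor. Its value at $p$ is then $\pm1$. Use the Legendre symbols modulo $r_1$ and $r_2$ to make it odd and trivial at $p$. Finally, multiply it by characters of order $k$ modulo $r_1$ and modulo $r_2$ which take the same value at $2$.

The associated primitive character $\omega$ is odd, trivial at $p$, and ramified at every odd prime factor of $e$. The value $\omega(2)$ is zero or has order divisible by $k$. If $8\mid e$, the conductor does not divide $e/4$. So none of (a)–(d) holds, and $e\notin\mathcal B_p$. This proves part 3. $\square$

## 5. The other curves in Berger's family

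From now on $b\neq0,\pm1$.

### 5.1. Comparing slopes

Call an integer $e>2$ coprime to $p$ *active* if $\gamma_i(\chi_a)/\mathbf j(\chi_a)$ is a root of unity for some $i$. By Galois conjugation, this condition does not depend on $a\in G_e$. From (1.2) and §1.3,
$$\operatorname{rank}E_{b,d}(K)\le1+2\sum_{\substack{e\mid d\\ e\text{ active}}}\frac{\phi(e)}{o_q(e)},\qquad \operatorname{rank}E_{b,d}(\overline{\mathbb F}_p(t))\le1+2\sum_{\substack{e\mid d\\ e\text{ active}}}\phi(e).\tag{5.1}$$

The substitution $x\mapsto1/x$ gives $S(\bar\chi)=S(\chi)$. So the pair $\{\gamma_1,\gamma_2\}$ is stable under $\gamma\mapsto Q/\gamma$, and the two slopes $\operatorname{ord}\gamma_i(\chi_a)/\operatorname{ord}Q$ have sum $1$. Let $\sigma_e(a)\le1/2$ be the smaller one. If $e$ is active, then (2.1) gives $\sigma_e(a)=\min(\pi_e(a),1-\pi_e(a))$.

**Lemma 5.1 –** *There is an $e_0(p)$ such that, if $e>e_0(p)$ is active, then $\sigma_e(a)\ge9/20$ for at least half of the $a\in G_e$.*

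*Proof:* Let $g$ be the $1$-periodic function equal to $-1$ on $(0,\frac12)$ and to $1$ on $(\frac12,1)$. Put $A_n(x)=\frac1n\sum_{0\le j<n}g(p^jx)$. The Fourier series of $g$ gives $\int_0^1g(x)g(p^jx)\,dx=p^{-j}$, so $\int_0^1A_n^2\le2/n$.

The number $2\pi_e(a)-1$ is the mean of $A_n(c/e)$ over $c\in a\langle p\rangle_e$. By Cauchy–Schwarz and the equidistribution of reduced fractions,
$$\limsup_{e\to\infty}\frac1{\phi(e)}\sum_{a\in G_e}(2\pi_e(a)-1)^2\le\frac2n.$$
As $n$ is arbitrary, this mean square tends to $0$. The lemma follows. $\square$

**Proposition 5.2 –** *Suppose that all $p$ coefficients of $h(x)^{(p-1)/2}$ are nonzero. Then $\operatorname{rank}E_{b,d}(\overline{\mathbb F}_p(t))\ll_p1$ for $d$ coprime to $p$. The hypothesis fails for at most $(p^2-1)/8$ values of $b\in\overline{\mathbb F}_p$. If $p=3$, it holds for all $b\ne0$.*

*Proof:* Write $h^{(p-1)/2}=\sum_kP_k(b)x^k$. For $0<a<e$, let $\sum n_ip^i$ be the base-$p$ expansion of $n=a(Q-1)/e$. Modulo $\mathfrak P$, the sum $S(\chi_a)$ is the coefficient of $x^n$ in $h^{(Q-1)/2}$. This coefficient is $\prod_iP_{n_i}(b)^{p^i}\ne0$. So $\sigma_e(a)=0$ for all $a$, and no $e>e_0(p)$ is active.

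For $k\le(p-1)/2$, the polynomial $P_k=P_{p-1-k}$ has degree $k$ in $b$. This gives the last two claims. $\square$

The $P_k$ are the Legendre polynomials modulo $p$, and the product formula is Schur's congruence; see [Nov] for its link with the curves $C_e$. Nonisotrivial Kummer families of bounded rank were constructed for $p\le11$ in [U3].

To treat every $b\neq0$, we have to control $\sigma_e(a)$ when some of the $P_k(b)$ vanish. We may now assume that $p\ge5$.

### 5.2. Frobenius and digits

We interpolate the cohomology of the curves $C_e$ in the exponent $a/e$. This idea goes back to Dwork [Dw].

Let $W=W(\overline{\mathbb F}_p)$ and lift $b$ to $W$. Let $X\simeq\mathbb P^1_W$ be the projective conic $y^2=h(x)$. The zero and polar divisors $Z_0,Z_\infty$ of $x$ each consist of two disjoint sections. Put $\Omega=\Omega_X^1(Z_0+Z_\infty)$. For $\alpha\in\mathbb Z_p$, let $H_\alpha(i,j)$ be the first hypercohomology group of the complex
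$$d+\alpha\frac{dx}x:\ \mathcal O(iZ_0-jZ_\infty)\longrightarrow\Omega(iZ_0-jZ_\infty).$$

Put $H_\alpha=H_\alpha(0,1)$. Here the two sheaves have degrees $-2$ and $0$. So $H_\alpha$ is free of rank $2$, its formation commutes with reduction modulo $p^m$, and $\eta=dx/(xy)$ is a primitive vector in it.

Cover the $p$-adic completion of $X$ by $U_1=X\smallsetminus\{y=0\}$ and $U_2=X\smallsetminus(Z_0\cup Z_\infty)$. Choose Frobenius lifts $\varphi_i$ on $U_i$, with $\varphi_1(x)=x^p$. This is possible because $x:U_1\to\mathbb P^1$ is étale. On functions and forms over $U_i$, consider the map
$$g\longmapsto(\varphi_i(x)/x^p)^\alpha\,\varphi_i(g).$$
It is a morphism from the complex with exponent $\alpha$ to the complex with exponent $p\alpha$. By Taylor's formula, the two morphisms are homotopic on $U_1\cap U_2$, through
$$g\,dx\longmapsto\sum_{n\ge1}\frac{(\varphi_2(x)-x^p)^n}{n!}\ \varphi_1\Big(\big(\tfrac d{dx}+\tfrac\alpha x\big)^{n-1}g\Big).$$
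Together they define a semilinear map $\Phi_\alpha:H_\alpha\to H'_\alpha:=H_{p\alpha}(0,p)$.

For a digit $k\in\{0,\dots,p-1\}$, the inclusions of complexes induce isomorphisms
$$H'_\alpha\simeq H_{p\alpha}(k,k+1)\simeq H_{p\alpha}(p-1,1).$$
Indeed, the differential acts on the successive quotients by the units $p\alpha-j$, with $1\le j\le p-1$. Multiplication by $x^k$ then gives an isomorphism $\iota_k:H'_\alpha\to H_{p\alpha-k}$, which sends $\eta_k:=x^{-k}\eta$ to $\eta$. We put
$$F_{\alpha,k}=\iota_k\circ\Phi_\alpha:\ H_\alpha\longrightarrow H_{p\alpha-k}.$$

**Lemma 5.3 –**

1. *Modulo $p^m$, the map $F_{\alpha,k}$ depends only on $k$ and on $\alpha\bmod p^m$.*
2. *Let $\alpha=a/e\in(0,1)$ with $p\nmid e$, and let $k=\lfloor p\alpha\rfloor$. Then $H_\alpha$ is the eigenspace of $H^1_{\rm cris}(C_e/W)$ for $\zeta\mapsto\zeta^a$, and $F_{\alpha,k}$ is the crystalline Frobenius $F$.*
3. *The map $F_{\alpha,k}$ has elementary divisors $1$ and $p$. Its kernel modulo $p$ is spanned by $\eta$.*
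4. *Each line in $H'_\alpha/p$ contains $\eta_k$ for at most $3p/7$ digits $k$.*

*Proof:* Part 1 is visible on the formulas.

For part 2, map $C_e$ to $X$ by $x=z^e$. The relevant eigenspace of the de Rham complex of $C_e$ is $z^a$ times the complex defining $H_\alpha$. The $\varphi_i$ lift to $C_e$ by $z\mapsto z^p(\varphi_i(x)/x^p)^{1/e}$. Since $z^{pa}=x^kz^{pa-ke}$, our formulas become the usual Čech description of $F$.

On $H^1_{\rm cris}(C_e/W)$ one has $FV=p$, and the kernel of $F$ modulo $p$ is $H^0(\Omega^1)$ [Oda]. This proves part 3 for pairs $(\alpha,k)$ as in part 2. Any $\alpha\in\mathbb Z_p$ is congruent modulo $p^2$ to such a fraction in $(k/p,(k+1)/p)$. So the general case follows from part 1.

For part 4, we compute $H'_\alpha/p$ from the complex with $(i,j)=(p-1,1)$. Its sheaves have no $H^1$, so $H'_\alpha/p$ is the space of global forms modulo exact ones. The global forms are spanned by $\eta_0,\dots,\eta_{p-1}$ and by the exact forms $x^{-j}dx/x$ with $1\le j\le p-1$. Differentiating the global section $x^{-k-1}y$ gives
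$$(k+1)\,\eta_{k+1}=(2k+1)\,b\,\eta_k-k\,\eta_{k-1}\qquad(1\le k\le p-2).$$
Hence any two consecutive $\eta_k$ span the plane $H'_\alpha/p$, and so are independent. Because $b\neq0$, the vectors $\eta_{k-1}$ and $\eta_{k+1}$ are also independent, unless $2k+1=p$.

Suppose that a line contains $r$ of the $\eta_k$. The gaps between their indices are at least $3$, except possibly for one gap equal to $2$. So $3(r-1)-1\le p-1$. This gives $r\le\lfloor p/3\rfloor+1$, which is at most $3p/7$ for every prime $p\ge5$. $\square$

### 5.3. Random digits

For a nonzero vector $w$, let $\nu(w)$ be the exponent of the largest power of $p$ dividing it. Fix $m\ge1$ and put $n=20m$, $N=21m$.

A *word* is a tuple $(\alpha_0;k_0,\dots,k_{N-1})$ consisting of $\alpha_0\in\mathbb Z_p$ and $N$ digits. Given a word, set
$$\alpha_{j+1}=p\alpha_j-k_j,\qquad w_0=\eta\in H_{\alpha_0},\qquad w_{j+1}=F_{\alpha_j,k_j}w_j.$$
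Call the word *bad* if
$$\nu(w_n)\ge\tfrac9{20}\,n\qquad\text{or}\qquad\nu(w_N)-\nu(w_n)\ge\tfrac9{20}\,m.$$
By Lemma 5.3(3), each increment $\xi_j=\nu(w_{j+1})-\nu(w_j)$ is $0$ or $1$. So, by Lemma 5.3(1), badness depends only on the digits and on $\alpha_0\bmod p^{N+1}$.

For $e\ge p^{43}$, choose $m$ maximal with $p^{2N+1}\le e$. To $a\in G_e$, with $0<a<e$, attach the word formed by $\alpha_0=a/e$ and the first $N$ base-$p$ digits of the real number $a/e$. Then $\alpha_j=\{p^ja/e\}$ and $w_j=F^j\eta$. We call $a$ *bad* if its word is bad.

**Lemma 5.4 –** *For a suitable absolute constant $c>0$ and $\delta=c/\log p$, the number of bad $a\in G_e$ is $O(e^{1-2\delta})$.*

*Proof:* Fix $\alpha_0$, and choose the digits independently and uniformly. For $j\ge1$, the vector $\Phi_{\alpha_{j-1}}w_{j-1}$, made primitive, spans a line in $H'_{\alpha_{j-1}}/p$. This line depends only on $k_0,\dots,k_{j-2}$. By Lemma 5.3(3), we have $\xi_j=1$ exactly when the line contains $\eta_{k_{j-1}}$.

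Thus $\xi_j$ is a function of $k_0,\dots,k_{j-1}$, and Lemma 5.3(4) gives
$$\Pr(\xi_j=1\mid k_0,\dots,k_{j-2})\le\tfrac37<\tfrac9{20}.$$
By the Azuma–Hoeffding inequality, the word is bad with probability $O(\exp(-c_0m))$, where $c_0>0$ is absolute.

Prescribing the digits of $a/e$ and its class modulo $p^{N+1}$ confines $a$ to one residue class modulo $p^{N+1}$, inside an interval of length $e/p^N$. This leaves at most $2e/p^{2N+1}$ values of $a$. So there are $O(e\exp(-c_0m))$ bad $a$. Since $m=\frac{\log e}{42\log p}+O(1)$, the lemma follows. $\square$

The next lemma passes from short words to a whole orbit. It plays the role of the avalanche principle of [GS].

**Lemma 5.5 –** *If $\sigma_e(a)\ge9/20$, then the coset $a\langle p\rangle_e$ contains a bad element.*

*Proof:* Put $\sigma=\sigma_e(a)$. By Lemma 5.3(2), the $F$-isocrystal $\bigoplus_{a'\in a\langle p\rangle_e}H_{a'/e}[1/p]$ has slopes $\sigma$ and $1-\sigma$. Choose a nonzero $v\in H_{a/e}[1/p]$ in its slope-$\sigma$ part. The function $i\mapsto\nu(F^iv)-\sigma i$ on $\mathbb Z$ is bounded and takes values in a discrete set. So it attains a minimum.

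Replace $v$ by a suitable $p^rF^iv$. We may then assume that $v$ is a primitive vector of $H_{a'/e}$ for some $a'$ in the coset, and that the minimum is attained at $i=n$. This gives
$$\nu(F^nv)\le\sigma n\le10m,\qquad\qquad\nu(F^Nv)-\nu(F^nv)\ge\sigma m\ge\tfrac9{20}m.\tag{5.2}$$

Suppose that $a'$ is not bad, and let $w_j$ be the vectors of its word. Then $\nu(w_n)<9m$. By Lemma 5.3(3), $F^nv\wedge w_n$ is divisible by $p^{20m}$. Let $\hat v$ and $\hat w$ be the primitive vectors obtained from $F^nv$ and $w_n$. Then $p^{m+1}$ divides $\hat v\wedge\hat w$, so $\hat v$ is congruent modulo $p^{m+1}$ to a unit multiple of $\hat w$.

As $a'$ is not bad, $\nu(F^m\hat w)<\frac9{20}m$. The congruence then gives $\nu(F^m\hat v)<\frac9{20}m$, which contradicts (5.2). $\square$

### 5.4. Proof of Theorem C

For $p=3$, Proposition 5.2 suffices. Let $p\ge5$, and let $e$ be active and large in terms of $p$. By Lemmas 5.1 and 5.5, at least half of the cosets of $\langle p\rangle_e$ contain a bad element. Lemma 5.4 then gives
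$$\phi(e)/o_p(e)\ll e^{1-2\delta}.\tag{5.3}$$

We have $o_p(e)\le[\mathbb F_q:\mathbb F_p]\,o_q(e)$, and $d$ has $O_\delta(d^\delta)$ divisors. So the first bound in (5.1) is $O_q(d^{1-\delta})$.

Since $\phi(e)\gg_\delta e^{1-\delta}$, the estimate (5.3) also gives $o_p(e)\gg_pe^{\delta}$. Every active divisor of $d$ is therefore $O_p(o_p(d)^{1/\delta})$. So the second bound in (5.1) is $O_p(o_p(d)^{2/\delta})$. $\square$

**Remark 5.6.** For $b=0$, the $\eta_k$ alternate between two lines, and Lemma 5.3(4) fails. This value is special in a second way. The curve $E_d$ is level $2d$ of the Kummer family of $y^2=x(x^2+tx-4t)$, and that family does satisfy the parity condition of [U2].
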